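\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\fo}{\mathrm{fo}}
\newcommand{\bfo}{\mathrm{bfo}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\F}{\mathcal F}

\title{Antichains, Lattices and Undecidability\\ inside Many-One Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Richter, Stephan and Zhang solved a problem of Odifreddi by embedding every
countable partial order into the one-one degrees inside any nonrecursive
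and nonirreducible many-one degree. For the coarser finite-one degrees,
Cintioli then showed that each such many-one degree contains infinitely
many of them. Antichains of finite-one degrees were known only under extra
hypotheses, such as recursive enumerability or rigidity.

The present work removes these hypotheses. In every nonrecursive and
nonirreducible many-one degree, any three nested countable preorders are
realised simultaneously by one-one, bounded finite-one and finite-one
reducibility. A countable lattice embeds into the finite-one degrees of
all these many-one degrees if and only if it is distributive, and the same
holds for bounded finite-one degrees. Finally, for each of the three
reducibilities, the first-order theory of the degrees inside a many-one
degree is decidable if and only if the many-one degree is recursive or
irreducible.
\end{abstract}

\section{Introduction}

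\noindent
Many-one and one-one reducibility go back to Post \cite{Po1944}. A
many-one degree is a union of one-one degrees and is called irreducible
when there is only one of them. Young \cite{Yo1966} proved that in the
nonrecursive and nonirreducible case these one-one degrees contain a copy
of every countable linear order. Odifreddi \cite[Problem 5]{Od1981} asked
whether they also contain an infinite antichain. D\"egtev \cite{De1976}
had shown this for recursively enumerable (r.e.) degrees and Batyrshin
\cite{Ba2021} showed it for limit-recursive ones.

Richter, Stephan and Zhang \cite{RSZ2026} settled the problem. They proved
that if $A$ is neither recursive nor a cylinder, then every countable
partial order embeds into the one-one degrees, and even into the bounded
finite-one degrees, inside the finite-one degree of $A$. As all their sets
are finite-one equivalent, the theorem leaves open how the finite-one
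degrees inside a many-one degree are ordered.

On that question the following was known. Maslova \cite{Ma1979}, as
reported in \cite{RSZ2026}, found antichains of finite-one degrees in the
nonrecursive and nonirreducible r.e.\ many-one degrees. Cintioli
\cite{Ci2026a} found infinite antichains in the many-one degrees of
$m$-rigid sets. He also answered the three numbered open questions of
\cite{RSZ2026}: a nonrecursive many-one degree need not have a least
finite-one degree \cite{Ci2026b}, it contains either one or infinitely
many finite-one degrees \cite{Ci2026d}, and the one-one degrees inside a
bounded finite-one degree can form a dense linear order \cite{Ci2026e}.
The second of these results applies to all nonrecursive many-one degrees.
Its proof interpolates one degree below the greatest one and does not
produce incomparable degrees.

The present work strengthens the theorem of Richter, Stephan and Zhang in
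three ways, each time assuming only that $A$ is neither recursive nor a
cylinder. First, every countable partial order embeds into the finite-one
degrees inside the many-one degree of $A$, and the two finer
reducibilities can be prescribed at the same time
(Theorem~\ref{thm-main}). This contains the general embedding theorems of
\cite{RSZ2026} and the dichotomy of \cite{Ci2026d}. Second, every
countable distributive lattice embeds, with its joins and meets, into the
finite-one degrees and into the bounded finite-one degrees, and no other
lattice does so for all $A$ (Theorems~\ref{thm-lattice}
and~\ref{thm-example}). Third, for each of the three reducibilities the
degrees inside the many-one degree of $A$ have a hereditarily undecidable
theory, and so do the one-one and the bounded finite-one degrees inside
the finite-one degree of $A$ (Theorem~\ref{thm-undec}).

Several ideas are taken from earlier work. Rapidly growing numbers of
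preimages, and counting inside the classes of the equivalence relation
generated by a reduction, both occur in \cite{RSZ2026}. Cintioli
\cite{Ci2026d} prescribes the infinite fibres of a recursive function by a
$\Pi^0_2$ set which he builds by a priority argument relative to
$\emptyset'$; Algorithm~\ref{algo} develops this method. The
undecidability proof follows the approach of Nies \cite{Ni1997} to
intervals of the lattice of r.e.\ sets and quotes his theorem on ideal
lattices in relativised form (Fact~\ref{fact-nies}). The additional
difficulty here is that nothing is known about the complexity of $A$;
it is handled by passing to a generic ultrafilter. For background in
recursion theory see Odifreddi \cite{Od1989} and Soare \cite{So1987}.

\section{Finite-one degrees inside many-one degrees}

\noindent
Sets are subsets of $\N=\{0,1,2,\ldots\}$, $\chi_Y$ is the characteristic
function of $Y$, and $\langle\cdot,\cdot\rangle$ is Cantor's pairing
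function. ``Almost all'' means all but finitely many.

\begin{defn}
One writes $B\leq_m A$ if $B=f^{-1}(A)$ for a recursive function $f$. One
writes $B\leq_{\fo}A$, $B\leq_{\bfo}A$ or $B\leq_1A$ if the fibres
$f^{-1}(x)$ can be taken to be finite, of bounded size or of size at most
one, respectively. These are finite-one, bounded finite-one and one-one
reducibility. The set $A$ is a cylinder if $A\times\N\leq_1A$.
\end{defn}

\noindent
Many-one equivalent cylinders are one-one equivalent. Hence every
nonrecursive and nonirreducible many-one or finite-one degree contains a
set which is neither recursive nor a cylinder.

\begin{defn}
A function $\mu:\N\to\N\cup\{\infty\}$ is \emph{left-r.e.}\ if
$\{(x,k):k<\mu(x)\}$ is r.e. Put $\mu(K)=\sum_{x\in K}\mu(x)$. A
\emph{weight} is a left-r.e.\ function with $\mu(\N)=\infty$. The weights
are exactly the functions $x\mapsto|f^{-1}(x)|$ with $f$ recursive; for
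such an $f$ let $A_\mu=f^{-1}(A)$.

Let $\Eq(A)$ be the set of r.e.\ equivalence relations each of whose
classes lies inside $A$ or inside $\overline A$. The $E$-class of $x$ is
$[x]_E$, and $M(E)$ is the set of maxima of the finite $E$-classes.
\end{defn}

\noindent
Every set many-one reducible to $A$ has the form $A_\mu$, and any two
members of $\Eq(A)$ are contained in a third. The set $M(E)$ is co-r.e.,
since $x\notin M(E)$ iff some $y>x$ is equivalent to $x$, and it shrinks
when $E$ grows. The next proposition shows in particular that the one-one
degree of $A_\mu$ does not depend on the choice of $f$.

\begin{proposition}\label{prop-count}
Let $\mu,\nu$ be weights.
\begin{enumerate}
\item[(a)] $A_\mu\leq_1A_\nu$ iff there is $E\in\Eq(A)$ with
$\mu(K)\leq\nu(K)$ for all $E$-classes $K$.
\item[(b)] $A_\mu\leq_{\bfo}A_\nu$ iff there are $E\in\Eq(A)$ and an
integer $c\geq1$ with $\mu(K)\leq c\,\nu(K)$ for all $E$-classes $K$.
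\item[(c)] $A_\mu\leq_{\fo}A_\nu$ iff there is $E\in\Eq(A)$ such that, for
all $E$-classes $K$, $\mu(K)>0$ implies $\nu(K)>0$ and $\mu(K)=\infty$
implies $\nu(K)=\infty$.
\end{enumerate}
Each of the three conditions remains true when $E$ is enlarged.
\end{proposition}

\begin{proof}
Let $f,g$ be the recursive functions belonging to $\mu,\nu$. Given a
reduction $h$ of $A_\mu$ to $A_\nu$, let $E$ be generated by the pairs
$(f(x),g(h(x)))$. Then $E\in\Eq(A)$ and $h$ maps $f^{-1}(K)$ into
$g^{-1}(K)$ for each class $K$. So the conditions are necessary.

For sufficiency in (b), and in (a) with $c=1$, let $h(x)$ be the first $y$
found which satisfies $g(y)\mathrel Ef(x)$ and occurs fewer than $c$ times
among $h(0),\ldots,h(x-1)$. Such a $y$ exists: if $K=[f(x)]_E$, then the
number of $x'<x$ with $h(x')\in g^{-1}(K)$ is finite and less than
$\mu(K)\leq c\,\nu(K)$.

For (c), let $E^s$ be the equivalence relation generated by the first $s$
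pairs enumerated into $E$. Find the least $s\geq x$ such that some
$y\leq s$ satisfies $g(y)\mathrel{E^s}f(x)$, and let $h(x)$ be the largest
such $y$. This is a total reduction. Fix $y$ and let $K=[g(y)]_E$. If
$\nu(K)$ is finite, then so is $f^{-1}(K)\supseteq h^{-1}(y)$. Otherwise
there are $s\geq y'>y$ with $g(y')\mathrel{E^s}g(y)$, and then
$h(x)\neq y$ for all $x\geq s$. So $h$ is finite-one.

The last assertion follows by summing over the classes which are merged.
\end{proof}

\begin{proposition}\label{prop-infinite}
If $A$ is neither recursive nor a cylinder, then $M(E)$ is infinite for
every $E\in\Eq(A)$.
\end{proposition}

\begin{proof}
Suppose that $E$ has only finitely many finite classes. Both $A$ and
$\overline A$ are infinite, so both include an infinite class. Merge each
finite class with an infinite class on the same side. This gives a member
of $\Eq(A)$ without finite classes. Proposition~\ref{prop-count}(a), for
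the constant weights $\infty$ and $1$, yields $A\times\N\leq_1A$.
\end{proof}

\begin{theorem}\label{thm-main}
Let $A$ be neither recursive nor a cylinder. Let
$\sqsubseteq_1,\sqsubseteq_2,\sqsubseteq_3$ be preorders on $\N$, each
contained in the next. Then there are recursive surjections
$h_0,h_1,\ldots$, not depending on $A$, such that the sets
$B_p=h_p^{-1}(A)$ satisfy $A\leq_1B_p\leq_mA$ and
\[
B_p\leq_1B_q\Leftrightarrow p\sqsubseteq_1q,\qquad
B_p\leq_{\bfo}B_q\Leftrightarrow p\sqsubseteq_2q,\qquad
B_p\leq_{\fo}B_q\Leftrightarrow p\sqsubseteq_3q.
\]
If the preorders are recursive, the $h_p$ can be taken uniformly
recursive. If $\sqsubseteq_3$ relates all pairs, the $B_p$ can be taken
finite-one equivalent to $A$.
\end{theorem}

\begin{proof}
Let $E_0,E_1,\ldots$ be an effective list of all r.e.\ equivalence
relations and let $M_e=M(E_e)$. One first constructs a sparse $\Pi^0_2$
set $P$ of markers and a labelling $\ell$. Requirement
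$n=\langle e,\langle i,k\rangle\rangle$ asks for a marker in $M_e$ with
label $i$; the number $k$ only serves to repeat the request. An active
requirement \emph{holds} one marker and finitely many further numbers,
called traps. The traps will be needed in Section~\ref{sec-lattice}.

\begin{algo}\label{algo}
The algorithm uses the oracle $\emptyset'$. Initially all requirements are
inactive. At stage $x$, requirement
$n=\langle e,\langle i,k\rangle\rangle\leq x$ \emph{needs attention} if it
is inactive, $x\in M_e$, and every number $y$ held by a requirement $n'<n$
satisfies the following two conditions:
\begin{itemize}
\item $y<x$;
\item there is no $e'\leq n$ with $x\in M_{e'}$ and $y\mathrel{E_{e'}}x$.
\end{itemize}
If no requirement needs attention, let $\ell(x)=0$. Otherwise take the
least $n=\langle e,\langle i,k\rangle\rangle$ which does. All requirements
$n'>n$ become inactive and release their numbers. Requirement $n$ becomes
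active with marker $x$, and $\ell(x)=i$. For each $e'\leq n$ with
$x\notin M_{e'}$, it holds as a trap the least $z>x$ with
$z\mathrel{E_{e'}}x$.
\end{algo}

\noindent
Let $P_x$ be the set of markers held at the end of stage $x$. Let $P$ be
the set of markers which are never released and $\Gamma$ the set of traps
chosen together with these markers. The functions $x\mapsto P_x$ and
$\ell$ are $\emptyset'$-recursive, $\ell(x)\leq x$, and
$P\cap[0,x]\subseteq P_x$.

\begin{claim}\label{cl-markers}
\begin{enumerate}
\item[(a)] $P$ and $\Gamma$ are $\Pi^0_2$, and $P_x=P\cap[0,x]$ for all
$x\in P$.
\item[(b)] If $M_e$ is infinite, then for each $i$ there are infinitely
many $x\in P\cap M_e$ with $\ell(x)=i$.
\item[(c)] For each $e$ and almost all $x\in P$ the following holds. If
$x\in M_e$, then $[x]_{E_e}$ is disjoint from $\Gamma$ and meets $P$ only
in $x$. If $x\notin M_e$, then $[x]_{E_e}$ meets $\Gamma$.
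\end{enumerate}
\end{claim}

\noindent
A number $x$ is in $P$ iff $x\in P_y$ for all $y\geq x$, and $z\in\Gamma$
iff $z$ was chosen as a trap at a stage $x<z$ with $x\in P$. So both sets
are $\Pi^0_2$. Let $x\in P$ be the marker of requirement $n$. No $n'<n$ is
activated after stage $x$, so the numbers which these requirements hold at
stage $x$ are held forever; they are all below $x$. Every other element of
$P\cup\Gamma$, apart from the marker $x$ itself, is above $x$. This proves
(a). If $n\geq e$, it also proves (c) for $x$, by the second condition for
needing attention and by the choice of the traps.

Once the requirements below $n$ are no longer activated, $n$ is activated
at most once more. So, by induction, each requirement is activated only
finitely often. The requirements below $n$ eventually hold a fixed finite
set. For each $y$ in this set and each $e'\leq n$, at most one $x\in
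M_{e'}$ satisfies $y\mathrel{E_{e'}}x$. Thus the two conditions exclude
only finitely many $x$. If $M_e$ is infinite, then each requirement
$\langle e,\langle i,k\rangle\rangle$ therefore obtains a permanent
marker. Varying $k$ gives (b).

\medskip
\noindent
The sets $\{x\in P:\ell(x)=i\}$ are uniformly $\Pi^0_2$. Hence there are
uniformly left-r.e.\ functions $\pi_i$ such that $\pi_i(x)=\infty$ iff
$x\in P$ and $\ell(x)=i$, and such that $\pi_i(x)=0$ for $i>x$. Let $b(x)$
be the sum of the values $\pi_i(y)$ over all $i\leq y\leq x$ with
$y\notin P_x$ or $i\neq\ell(y)$. All these values are finite, so $b$ is a
total $\emptyset'$-recursive function. The next claim provides a scale on
which $b$ is negligible.

\begin{claim}\label{cl-scale}
There is a strictly increasing left-r.e.\ function
$\tau:\N\to\N\setminus\{0\}$ of the form $\tau(x)=\langle x,m(x)\rangle$
such that $\tau\geq b$, the range $T$ of $\tau$ is co-r.e., and a total
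recursive function computes from $\tau(x)$ the numbers
$\tau(0),\ldots,\tau(x-1)$, the label $\ell(x)$ and the set
$\{e\leq x:x\in M_e\}$.
\end{claim}

\noindent
Let $F(x)\geq b(x)$ be a code for $b(x)$, $\ell(x)$ and
$\{e\leq x:x\in M_e\}$. By the Limit Lemma, $F$ has a recursive
approximation $F_s$ with values at most $s$. Let $m(x)$ be the least
$m\geq1$ such that $F_s$ and $F_m$ agree on $[0,x]$ for all $s\geq m$.
This function is nondecreasing and left-r.e., its graph is co-r.e., and
$m(x)\geq F(x)$. From $x$ and $m(x)$ one obtains $F(y)$ and $m(y)$ for all
$y\leq x$ by inspecting the stages up to $m(x)$. This proves the claim.

\medskip
\noindent
Fix a recursive function $\ell'$ with $\ell'(\tau(x))=\ell(x)$ and put
\[
\theta_j(t)=(101t+j)!\qquad(0\leq j\leq101).
\]
The constant is chosen to leave room for Section~\ref{sec-theory}. Let $w$
be left-r.e.\ with $\theta_0\leq w\leq\theta_{100}$. Then $w$ is
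increasing, so $w\circ\tau$ is left-r.e.\ and hence a weight. Furthermore,
\begin{equation}\label{eq-tail}
\sum_{y<x}w(\tau(y))\leq2\cdot(101t-1)!\leq\theta_0(t)/t
\qquad\text{for }t=\tau(x).
\end{equation}
For a recursive set $S$ and $j=1,2,3$, let $S^j$ consist of the elements
of $S$ congruent to $j$ modulo $3$. Define
\[
w_S(t)=\begin{cases}2\theta_0(t)&\text{if }\ell'(t)\in S^1,\\
\theta_1(t)&\text{if }\ell'(t)\in S^2,\\
\theta_0(t)&\text{otherwise,}\end{cases}
\qquad\quad
\mu_S=w_S\circ\tau+\sum_{i\in S^3}\pi_i.
\]

\begin{claim}\label{cl-three}
Let $S,U$ be recursive. Then $A_{\mu_S}\leq_1A_{\mu_U}$ iff
$S\subseteq U$; $A_{\mu_S}\leq_{\bfo}A_{\mu_U}$ iff
$S^2\cup S^3\subseteq U$; and $A_{\mu_S}\leq_{\fo}A_{\mu_U}$ iff
$S^3\subseteq U$.
\end{claim}

\noindent
The inclusions imply the reductions by Proposition~\ref{prop-count}, with
$E$ being equality and $c=2$. Conversely, let $i\in S^j\setminus U$ and
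$E\in\Eq(A)$. By Proposition~\ref{prop-infinite} and
Claim~\ref{cl-markers}, infinitely many finite $E$-classes $K$ have a
maximum $x$ with $K\cap P=\{x\}$ and $\ell(x)=i$. For such a class,
$K\cap P_x=\{x\}$ and $\ell(x)\notin U$. So the functions $\pi_{i'}$ with
$i'\in U^3$ contribute at most $b(x)$ to $\mu_U(K)$. With $t=\tau(x)$ and
$x$ large, (\ref{eq-tail}) gives
\[
\mu_U(K)\leq\theta_0(t)+\theta_0(t)/t+t<2\theta_0(t).
\]
On the other hand, $\mu_S(K)$ is at least $2\theta_0(t)$ if $j=1$, at
least $(101t+1)\theta_0(t)$ if $j=2$, and infinite if $j=3$. So $E$
violates the first $j$ of the three conditions in
Proposition~\ref{prop-count}. This proves the claim.

\medskip
\noindent
For $j=1,2,3$ choose recursive sets $D_j(p)$ such that
$D_j(p)\subseteq D_j(q)$ iff $p\sqsubseteq_jq$. This is possible because
every countable partial order embeds into the countable atomless Boolean
algebra, and the periodic subsets of $\N$ form such an algebra. For a
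recursive preorder one can take $D_j(p)=\{q:q\sqsubseteq_jp\}$, which is
uniform in $p$. Let $S(p)=\{3n+j:1\leq j\leq3,\ n\in D_j(p)\}$ and let
$h_p$ have the fibre sizes $\mu_{S(p)}$. These are at least $1$, so $h_p$
is surjective and $A\leq_1B_p$. As the preorders are nested,
Claim~\ref{cl-three} gives the three equivalences. If $\sqsubseteq_3$
relates all pairs, take $D_3(p)=\emptyset$; then each $h_p$ is finite-one.
\end{proof}

\begin{corollary}\label{cor-main}
Every countable partial order embeds into the finite-one degrees inside
any nonrecursive and nonirreducible many-one degree. In particular, such a
degree contains an infinite antichain of finite-one degrees.
\end{corollary}

\section{Lattices inside many-one degrees}\label{sec-lattice}

\noindent
A lattice embedding into a partial order is an injective map which sends
binary joins and meets to least upper and greatest lower bounds. For
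finite-one and bounded finite-one reducibility, the least upper bound of
$A_\mu$ and $A_\nu$ is given by $A_\mu\oplus A_\nu\equiv_1A_{\mu+\nu}$.

The objects $P,\Gamma,\ell,\tau,T,\ell',\theta_j$ from the proof of
Theorem~\ref{thm-main} are kept from now on. For a set $A$ which is
neither recursive nor a cylinder, define two filters on $\N$:
\begin{align*}
\F_P&=\{Y: Y\text{ contains almost all of }P\cap M(E)
  \text{ for some }E\in\Eq(A)\},\\
\F_T&=\{Y: Y\text{ contains almost all of }\tau(M(E))
  \text{ for some }E\in\Eq(A)\}.
\end{align*}
By Proposition~\ref{prop-infinite} and Claim~\ref{cl-markers}(b), $\ell$
takes every value on each member of $\F_P$, and $\ell'$ takes every value
on each member of $\F_T$. Given a filter, a statement holds \emph{a.e.}\
if it holds on some member of the filter.

\begin{theorem}\label{thm-lattice}
Let $A$ be neither recursive nor a cylinder. Every countable distributive
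lattice has a lattice embedding into
\begin{enumerate}
\item[(a)] the finite-one degrees inside the many-one degree of $A$;
\item[(b)] the bounded finite-one degrees inside the finite-one degree
of $A$.
\end{enumerate}
The joins and meets are also joins and meets among all finite-one degrees
in (a) and among all bounded finite-one degrees in (b).
\end{theorem}

\begin{proof}
Every countable distributive lattice embeds into the countable atomless
Boolean algebra. So it suffices to embed the lattice of recursive sets.

For (a), fix $a_0\notin A$ and $a_1\in A$. For a $\Pi^0_2$ set $Y$, let
$\rho_Y\geq1$ be a weight which is infinite exactly on
$(Y\cap P)\cup\Gamma\cup\{a_0,a_1\}$. Let $\mathbf d(Y)$ be the finite-one
degree of $A_{\rho_Y}$.

\begin{claim}\label{cl-interval}
One has $\mathbf d(Y)\leq\mathbf d(Y')$ iff $Y\subseteq Y'$ a.e.\ with
respect to $\F_P$. The map $\mathbf d$ sends unions to joins and
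intersections to meets. Its range is the whole interval of finite-one
degrees from $\mathbf d(\emptyset)$ to $\mathbf d(\N)$.
\end{claim}

\noindent
Let $E\in\Eq(A)$ and call a class $K$ \emph{light} if
$\rho_\emptyset(K)<\infty$. By Claim~\ref{cl-markers}(c), for almost all
$x\in P$ the class of $x$ is light iff $x\in M(E)$, and in that case it
contains no other element of $P$. Finitely many light classes can be
removed by merging each of them with the class of $a_0$ or of $a_1$. Hence
$E$ is contained in a member of $\Eq(A)$ which is \emph{tidy}, meaning
that no light class contains two elements of $P$.

A tidy $E$ satisfies Proposition~\ref{prop-count}(c) for $\rho_Y$ and
$\rho_{Y'}$ iff no element of $(P\cap Y)\setminus Y'$ has a light class.
This implies $Y\subseteq Y'$ a.e. Conversely, if $Y\subseteq Y'$ a.e.,
then for some $E$ only finitely many elements of $(P\cap Y)\setminus Y'$
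have a light class, and these classes can be removed. This proves the
first assertion.

The weights $\rho_Y+\rho_{Y'}$ and $\rho_{Y\cup Y'}$ are infinite at the
same places, so unions go to joins. Any common lower bound of
$\mathbf d(Y)$ and $\mathbf d(Y')$ is represented by some $A_\lambda$, and
one tidy $E$ witnesses both reductions. If $\lambda(K)=\infty$, then
$\rho_Y(K)=\rho_{Y'}(K)=\infty$, and tidiness gives
$\rho_{Y\cap Y'}(K)=\infty$. So the lower bound is below
$\mathbf d(Y\cap Y')$.

Finally, let the degree of $A_\lambda$ lie in the interval and let $E$
witness both reductions. Then $\lambda(K)>0$ for all classes $K$. The set
$Y=\{x:\lambda([x]_E)=\infty\}$ is $\Pi^0_2$. If $K$ is not light, then
$\lambda(K)$ and $\rho_Y(K)$ are both infinite. If $K$ is light and misses
$P$, both are finite. If $K$ is light and meets $P$, each is infinite iff
$K\subseteq Y$. Hence $A_\lambda$ has degree $\mathbf d(Y)$ and the claim
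is proved.

As $\ell$ takes every value on each member of $\F_P$, the map
$S\mapsto\mathbf d(\ell^{-1}(S))$ is injective on the recursive sets. This
gives (a).

\medskip
\noindent
For (b), call a left-r.e.\ function $u:\N\to\{0,\ldots,100\}$ a
\emph{profile}. Define the finite-valued weight $\beta_u$ by
$\beta_u(x)=\theta_{u(t)}(t)$, where $t=\tau(x)$. Then
$A_{\beta_u}\equiv_{\fo}A$. Infinite sets have infinite weight, and for
finite $K\neq\emptyset$, (\ref{eq-tail}) gives
\begin{equation}\label{eq-beta}
\theta_{u(t)}(t)\leq\beta_u(K)\leq2\theta_{u(t)}(t)
\qquad\text{for }t=\tau(\max K).
\end{equation}
Since $\theta_{j+1}(t)/\theta_j(t)$ tends to infinity with $t$,
Proposition~\ref{prop-count}(b) yields
\begin{equation}\label{eq-faithful}
A_{\beta_u}\leq_{\bfo}A_{\beta_v}\ \Longrightarrow\
u\leq v\text{ a.e.\ with respect to }\F_T.
\end{equation}
The map $u\mapsto\beta_u$ is monotone and
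$\beta_{\max(u,v)}\leq\beta_u+\beta_v$. By (\ref{eq-beta}), every set $K$
satisfies $\min(\beta_u(K),\beta_v(K))\leq2\beta_{\min(u,v)}(K)$. So, by
Proposition~\ref{prop-count}(b), maxima and minima of profiles go to joins
and meets of bounded finite-one degrees. Assign to a recursive set $S$ the
profile $\chi_S\circ\ell'$. The resulting map into the degrees is
injective by (\ref{eq-faithful}).
\end{proof}

\noindent
The next theorem shows that distributivity cannot be dropped. It uses a
splitting of a maximal set. Related sets were used to obtain minimal and
least one-one degrees in \cite{De1976b,Ci2026c} and a linearly ordered
bounded finite-one degree in \cite{RSZ2026}.

\begin{theorem}\label{thm-example}
There is an r.e.\ set $A$, neither recursive nor a cylinder, such that for
each $r\in\{1,\bfo,\fo\}$ the $r$-degrees inside the many-one degree of
$A$ form a distributive lattice.
\end{theorem}

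\begin{proof}
By Friedberg \cite{Fr1958} there is a maximal set, and it is the disjoint
union of two nonrecursive r.e.\ sets $A$ and $B$. Let $C$ be its
complement. Consider any $E\in\Eq(A)$ for which $A$ is a class and $B$
lies inside a class. The class of $B$ meets $C$ in a finite set, as
otherwise it would contain almost all of $C$ and $\overline A$ would be
r.e. The remaining classes are r.e.\ subsets of $C$ and thus finite. So
the co-r.e.\ set $M(E)$ contains infinitely many, and therefore almost
all, elements of $C$. It follows that almost all elements of $C$ form
singleton classes. Every member of $\Eq(A)$ is contained in such an $E$,
so $A$ is not a cylinder.

Let $A_\mu\equiv_mA$ and let $S$ be the r.e.\ set $\{x:\mu(x)>0\}$. As
$A_\mu$ is infinite, $\mu(A)=\infty$. If $S\cap C$ were finite, then both
$A_\mu$ and its complement would be r.e. So $S$ contains almost all of
$C$. If $S\cap B$ were finite, then $\overline B$ would be a finite
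variant of the r.e.\ set $S\cup A$. So $\mu(B)=\infty$.

For two such weights, $A_\mu\leq_rA_\nu$ therefore holds iff the condition
of Proposition~\ref{prop-count} for $r$ holds for almost all singletons
$K\subseteq C$; the exceptions can be merged with $B$. In particular,
$\mu$ can be replaced by $\max(\mu,1)$, and pointwise maxima and minima
give joins and meets. Thus the $r$-degrees form a homomorphic image of the
distributive lattice of all weights $\mu\geq1$.
\end{proof}

\begin{corollary}\label{cor-lattice}
Let $r\in\{\bfo,\fo\}$. A countable lattice has a lattice embedding into
the $r$-degrees of every nonrecursive and nonirreducible many-one degree
if and only if it is distributive.
\end{corollary}

\begin{rem}
In Theorem~\ref{thm-example}, the finite-one degrees are ordered like the
$\Pi^0_2$ subsets of $C$ modulo finite sets. As $C$ is infinite and
$\emptyset'$-recursive, this is the dual of the lattice of
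$\emptyset'$-r.e.\ sets modulo finite sets. Sets which are maximal
relative to $\emptyset'$ give atoms. So the interpolation theorem of
Cintioli does not extend to arbitrary pairs of comparable finite-one
degrees, a possibility raised at the end of \cite{Ci2026d}.
\end{rem}

\section{First-order theories inside many-one degrees}\label{sec-theory}

\noindent
The theory of a structure is \emph{hereditarily undecidable} if no
recursive set of sentences contains all logically valid sentences and is
contained in this theory. If a structure with this property can be
interpreted with parameters in a second structure, then the second one has
the property as well; see \cite{Ni1997,Ni2013}. Below, ``definable'' means
first-order definable with parameters.

\begin{theorem}\label{thm-undec}
Let $A$ be neither recursive nor a cylinder. Each of the following five
partial orders has a hereditarily undecidable theory:
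\begin{enumerate}
\item[(a)] the one-one degrees, the bounded finite-one degrees and the
finite-one degrees inside the many-one degree of $A$;
\item[(b)] the one-one degrees and the bounded finite-one degrees inside
the finite-one degree of $A$.
\end{enumerate}
\end{theorem}

\noindent
The proof uses the following theorem of Nies. Let $H$ be an oracle. An
\emph{$H$-r.e.\ Boolean algebra} is a Boolean algebra with $0\neq1$ whose
elements are numbered so that the operations are $H$-recursive and the
order is $H$-r.e.\ on the numbers. It is \emph{effectively dense} if an
$H$-recursive function finds, from a number for $x$, a number for some
$y\leq x$ such that $0<y<x$ whenever $x\neq0$. An ideal is $H$-r.e.\ if
the set of numbers of its elements is $H$-r.e.

\begin{fact}[Nies \cite{Ni1997}, relativised]\label{fact-nies}
The lattice of $H$-r.e.\ ideals of an effectively dense $H$-r.e.\ Boolean
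algebra has a hereditarily undecidable theory.
\end{fact}

\noindent
Nies states this for the levels of the arithmetical hierarchy. His proof,
which reduces the statement to the theorem of Herrmann \cite{He1984} and
Harrington on the lattice of r.e.\ sets, relativises to every oracle; see
also \cite{HN1998,Ni2013}.

The next definition collects what the filters $\F_P$ and $\F_T$ have in
common. From here to the end of the proof of Proposition~\ref{prop-frame},
the words ``recursive'' and ``r.e.''\ and the numbering $W_0,W_1,\ldots$
are relative to a fixed oracle $Z$, unless another oracle is named.

\begin{defn}\label{def-frame}
A \emph{frame} $(\Omega,\F,\kappa)$ consists of the following:
\begin{itemize}
\item a co-r.e.\ set $\Omega$ for which there is a recursive function
$\mathrm{pred}$, with finite sets as values, such that
$\mathrm{pred}(t)=\Omega\cap[0,t)$ for all $t\in\Omega$;
\item a filter $\F$ which contains $\Omega$ and the cofinite sets, and
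each of whose members includes $\Omega\cap G$ for some recursive
$G\in\F$;
\item a recursive function $\kappa$ which takes every value on each member
of $\F$.
\end{itemize}
Put $X=\{t:t\in W_{\kappa(t)}\}$. A \emph{split} of an r.e.\ set $Y$ is an
r.e.\ set $S\subseteq Y$ such that $Y\setminus S$ is r.e.

A structure \emph{codes} the frame if it has definable sets
$\mathcal R,\mathcal S\subseteq\mathcal C$ and there is a map
$d\mapsto\|d\|$ from $\mathcal C$ to the r.e.\ sets with the following two
properties. First, up to equality a.e., the images of $\mathcal C$,
$\mathcal R$ and $\mathcal S$ are exactly the r.e.\ sets, the recursive
sets and the splits of $X$. Second, the relation
\begin{equation}\label{eq-incl}
\|a\|\cap\|b\|\subseteq\|c\|\cup\|d\|\text{ a.e.}
\qquad(a,b,c\in\mathcal R\cup\mathcal S,\ d\in\mathcal C)
\end{equation}
is definable.
\end{defn}

\begin{rem}\label{rem-split}
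If r.e.\ sets $U,V$ partition an r.e.\ set $Y$ a.e., then $U$ equals a
split of $Y$ a.e. Indeed, let them partition $Y$ on $\Omega\cap G$, with
$G\in\F$ recursive. Every element of $Y$ appears in $U$, in $V$ or in the
complement of $\Omega\cap G$; take those which appear in $U$ first. For
$Y=\N$ this shows that $U$ equals a recursive set a.e.
\end{rem}

\begin{proposition}\label{prop-frame}
A countable partial order $\mathcal D$ which codes a frame has a
hereditarily undecidable theory.
\end{proposition}

\begin{proof}
Call a set $Y$ \emph{small} if there is a recursive $Q$ with
$Y\cap X\subseteq Q\subseteq X$ a.e. The small sets form an ideal. The set
$\N$ is not small: if $Q$ is recursive and $\overline Q=W_e$, then $X$ and
$Q$ differ at every $t$ with $\kappa(t)=e$.

The first claim adapts Friedberg's splitting theorem \cite{Fr1958} to
frames. The second adapts the basic case of Harrington's ideal
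definability lemma \cite{HN1998}.

\begin{claim}\label{cl-split}
From an index of an r.e.\ set $S\subseteq X$ one can compute indices of a
partition of $S$ into r.e.\ sets $S_0,S_1$ such that, for every recursive
$R$ and $i<2$, if $S_i\cap R$ is small then $S\cap R$ is small.
\end{claim}

\noindent
Enumerate at most one element of $S$ per stage. When $t$ appears at stage
$s$, look for the least pair $\langle e,i\rangle\leq s$ with $i<2$ such
that $t\in W_{e,s}$ and no element of $\mathrm{pred}(t)\cap W_{e,s}$ has
so far been put into $S_i$. This pair \emph{takes} $t$ and puts it into
$S_i$. If there is no such pair, put $t$ into $S_0$. After a pair has
taken an element of $\Omega$, it takes no larger element of $\Omega$. So
each pair takes only finitely many elements of $\Omega$.

Let $Q$ witness that $S_i\cap R$ is small. Choose a recursive $G\in\F$
with $S_i\cap R\cap G\cap\Omega\subseteq Q$ and let $W_e$ be the recursive
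set $(R\cap G)\setminus Q$. It is disjoint from $S_i\cap\Omega$. Hence
every $t\in\Omega$ which enters $S$ at a stage $s\geq\langle e,i\rangle$
with $t\in W_{e,s}$ is taken by a pair $\leq\langle e,i\rangle$. There are
only finitely many such $t$. The elements of $W_e$ which enter $S$ before
they enter $W_e$ form a recursive set $Q'\subseteq X$. Thus
$S\cap R\subseteq Q\cup Q'$ a.e., which proves the claim.

\begin{claim}\label{cl-ideal}
Let $X_0,X_1,\ldots$ be uniformly r.e.\ subsets of $X$. There is an r.e.\
set $C$ such that
\begin{enumerate}
\item[(a)] $C$ contains almost all of $X_n\cap\Omega$, for each $n$;
\item[(b)] if $S$ is a split of $X$ with $S\cap\Omega\subseteq C$, then
$S\setminus(X_0\cup\ldots\cup X_e)$ is small for some $e$.
\end{enumerate}
\end{claim}

\noindent
The set $C$ is enumerated in stages. Let $l(e,s)$ be the largest $l\leq s$
such that every number enumerated into $X$ before stage $l$ has appeared
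in $W_e\cup C\cup\overline\Omega$ before stage $s$. This is nondecreasing
in $s$, and it is unbounded iff
$X\subseteq W_e\cup C\cup\overline\Omega$. A number $t$ which enters $X$
at stage $s$ is \emph{$e$-guarded} if $t<l(e,s)$. Enumerate $t$ into $C$
as soon as it has appeared in $X$ and there is an $n$ such that $t$ has
appeared in $X_n$ and in each $W_e$ with $e<n$ for which $t$ is
$e$-guarded.

If $t\in(X_n\cap\Omega)\setminus C$, then $t$ is $e$-guarded and outside
$W_e$ for some $e<n$. For this $e$, the number $t$ shows that
$l(e,\cdot)$ is bounded, so only finitely many numbers are $e$-guarded.
This gives (a). For (b), let $W_e=X\setminus S$. Then $l(e,\cdot)$ is
unbounded, so the set $Q$ of elements of $X$ which are not $e$-guarded is
recursive. An element of $(S\cap\Omega)\setminus Q$ is in $C$, is
$e$-guarded and is not in $W_e$. It must therefore have entered $C$
through some $n\leq e$. So $Q$ witnesses (b).

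\medskip
\noindent
The filter $\F$ may be arbitrarily complicated. The next step replaces it
by an ultrafilter which can serve as an oracle. Call $p\in\mathcal R$ a
\emph{condition} if $\|p\|$ is not small, and say that $q$ extends $p$ if
$\|q\|\subseteq\|p\|$ a.e. This nonempty preorder is definable by
(\ref{eq-incl}), with a code for $X$ as a parameter. Let $\mathcal G$ be a
\emph{generic} filter on it, that is, one which meets every definable
dense set. It exists because $\mathcal D$ is countable.

Let $\mathcal U$ consist of the recursive sets which equal $\|p\|$ a.e.\
for some $p\in\mathcal G$. For each recursive $R$, the conditions which
lie a.e.\ inside $R$ or a.e.\ inside $\overline R$ form a definable dense
set. So $\mathcal U$ is an ultrafilter of the recursive sets. It contains
all recursive members of $\F$ and no small set. For an r.e.\ set $C$ put
\[
I_C=\{S: S\text{ is a split of }X\text{ and }(S\cap R)\setminus C
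\text{ is small for some }R\in\mathcal U\}.
\]
This is an ideal of the Boolean algebra of splits of $X$, and it includes
$I_\emptyset$. By intersecting the witnesses with a suitable recursive
member of $\F$, one sees that a split $S$ is in $I_C$ iff
\begin{equation}\label{eq-IC}
S\cap R\subseteq Q\cup C\cup\overline\Omega\quad\text{and}\quad
Q\subseteq X\cup\overline\Omega
\quad\text{for some }R\in\mathcal U\text{ and some recursive }Q.
\end{equation}
Using $Z''$, list the recursive sets as $R_0,R_1,\ldots$ by their
characteristic indices, and list the splits of $X$ as $V_0,V_1,\ldots$ by
the pairs of indices of their two halves. Let
$U=\{e:R_e\in\mathcal U\}$ and $H=Z''\oplus U$. Let $\mathcal B$ be the
algebra of splits of $X$ modulo $I_\emptyset$, numbered by the $V_n$.

\begin{claim}\label{cl-algebra}
$\mathcal B$ is an effectively dense $H$-r.e.\ Boolean algebra. Its
$H$-r.e.\ ideals are exactly those given by the $I_C$ with $C$ r.e.
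\end{claim}

\noindent
The inclusions in (\ref{eq-IC}) are decidable in $Z''$, so each $I_C$ is
$H$-r.e. Furthermore $X\notin I_\emptyset$, and the Boolean operations are
$H$-recursive. Claim~\ref{cl-split} effectively divides any split outside
$I_\emptyset$ into two splits outside $I_\emptyset$. This proves the first
assertion.

Now let $I\supseteq I_\emptyset$ be an $H$-r.e.\ ideal of splits. Fix a
machine which, with oracle $Z''\oplus U$, accepts $n$ iff $V_n\in I$. For
a binary string $\sigma$, let $R^\sigma$ be the intersection of the $R_e$
with $\sigma(e)=1$ and the $\overline{R_e}$ with $\sigma(e)=0$. Then
$R^\sigma\in\mathcal U$ iff $\sigma$ is an initial segment of $\chi_U$.
Let $J$ be the family of all $V_n\cap R^\sigma$ such that the machine
accepts $n$ with oracle $Z''\oplus\sigma$, making no query to the second
component beyond $\sigma$. For such a pair, either $R^\sigma\in\mathcal U$
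and $V_n\in I$, or $\overline{R^\sigma}\in\mathcal U$ and
$V_n\cap R^\sigma\in I_\emptyset$. So $J\subseteq I$. Moreover, for each
$S\in I$ there is $R\in\mathcal U$ with $S\cap R\in J$.

The definition of $J$ does not mention $\mathcal U$, and $J$ is given by a
set $D$ of r.e.\ indices which is $\Sigma^0_3$ in $Z$. Choose a recursive
$f$ such that $a\in D$ iff $W_{f(a,k)}$ is infinite for some $k$. Put
\[
X_{\langle a,k\rangle}=\{t\in W_a\cap X:t<|W_{f(a,k)}|\}.
\]
Each of these sets is finite or in $J$, and hence in $I$. Every member of
$J$ occurs among them. Let $C$ be given by Claim~\ref{cl-ideal}. Part (a)
of that claim shows $I\subseteq I_C$. Conversely, let $S\in I_C$, take
$R,Q$ as in (\ref{eq-IC}) and put $S'=(S\cap R)\setminus Q$. Then $S'$ is
a split with $S'\cap\Omega\subseteq C$, so $S'\in I$ by part (b). As
$S\setminus S'\in I_\emptyset$, also $S\in I$. Thus $I=I_C$ and the claim
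is proved.

\medskip
\noindent
Expand $\mathcal D$ by a predicate for $\mathcal G$. For $s\in\mathcal S$
and $d\in\mathcal C$, a split coded by $s$ lies in $I_{\|d\|}$ iff there
are $p\in\mathcal G$ and $q\in\mathcal R$ with $\|q\|\subseteq X$ a.e.\
and $\|s\|\cap\|p\|\subseteq\|q\|\cup\|d\|$ a.e. So the relation
$I_{\|d\|}\subseteq I_{\|d'\|}$ is definable in
$(\mathcal D,\mathcal G)$. By Claim~\ref{cl-algebra} and
Fact~\ref{fact-nies}, the theory of $(\mathcal D,\mathcal G)$ is
hereditarily undecidable.

It remains to eliminate $\mathcal G$, which is done by the definability of
forcing. A condition $p$ forces an atomic formula of the language of
$\mathcal D$ iff that formula is true. It forces $d\in\mathcal G$ iff $d$
is a condition and every extension of $p$ has a common extension with $d$.
Forcing commutes with $\wedge$ and $\forall$, and $p$ forces $\neg\psi$
iff no extension of $p$ forces $\psi$. For any definable nonempty preorder
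in any countable structure, the usual induction shows that $p$ forces
$\psi$ iff $\psi$ holds for every generic filter containing $p$.

For a sentence $\varphi$ of the expanded language, let $\varphi^*$ say:
for all values of the parameters for which the formulas defining the
conditions and their order give a nonempty preorder, every condition
forces $\varphi$. This is a sentence in the language of $\mathcal D$, and
it is obtained from $\varphi$ effectively, without any oracle. If
$\varphi$ is valid, then $\varphi^*$ holds in every countable structure
and is therefore valid. If $\varphi^*$ holds in $\mathcal D$, then
$\varphi$ holds in $(\mathcal D,\mathcal G)$. A decidable set between the
valid sentences and the theory of $\mathcal D$ would thus pull back to
such a set for $(\mathcal D,\mathcal G)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-undec}]
All five partial orders are countable, so it suffices to show that each
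codes a frame.

Consider first the finite-one degrees. By Claim~\ref{cl-markers},
$(P,\F_P,\ell)$ is a frame for $Z=\emptyset'$, with
$\mathrm{pred}(x)=P_x\setminus\{x\}$. Let $\mathcal C$ be the interval of
Claim~\ref{cl-interval}. For each of its elements choose a representation
$\mathbf d(Y)$ and put $\|\mathbf d(Y)\|=\overline Y$. This is an
order-reversing isomorphism onto the lattice of $\emptyset'$-r.e.\ sets
modulo $\F_P$, so (\ref{eq-incl}) is definable. Let $\mathcal R$ and
$\mathcal S$ correspond to the elements of this lattice which have a
complement in $\N$ and in $X$, respectively. By Remark~\ref{rem-split},
the frame is coded.

Now let $r\in\{1,\bfo\}$. By Claim~\ref{cl-scale}, $(T,\F_T,\ell')$ is a
frame for $Z=\emptyset$; note that each $\tau(M_e)$ is the intersection of
$T$ with a recursive set. From now on, $X$ and ``a.e.''\ refer to this
frame. For a profile $u$, let $[u]$ be the $r$-degree of $A_{\beta_u}$,
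where a number stands for a constant profile. Let $\mathcal J$ be the
interval of $r$-degrees from the degree of $A$ to $[100]$. It contains all
$[u]$ and lies inside the finite-one degree of $A$. So it is definable in
both partial orders of $r$-degrees, and it suffices to code the frame in
$\mathcal J$. The next claim describes the order of $\mathcal J$ up to a
bounded error.

\begin{claim}\label{cl-profile}
One can assign to each $d\in\mathcal J$ a profile $\hat d$ such that
\begin{enumerate}
\item[(a)] if $d\leq e$, then $\hat d\leq\hat e+1$ a.e.;
\item[(b)] if $\hat d+2\leq\hat e$ a.e., then $d\leq e$;
\item[(c)] if $d=[u]$, then $\hat d=u$ a.e.
\end{enumerate}
\end{claim}

\noindent
By Proposition~\ref{prop-count}, choose a weight $\lambda_d$ with
$A_{\lambda_d}\in d$, a relation $E^d\in\Eq(A)$ and an integer $c_d$ such
that $|K|\leq c_d\lambda_d(K)$ and $\lambda_d(K)\leq c_d\beta_{100}(K)$
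for all $E^d$-classes $K$. If $d$ has the form $[u]$, take
$\lambda_d=\beta_u$ for one such $u$ and let $E^d$ be equality. For
$t=\langle x,m\rangle$, let $\hat d(t)$ be the largest $j\leq100$ such
that $j=0$ or $\lambda_d([x]_{E^d})\geq\theta_j(t)$. This is a profile,
and (c) follows from (\ref{eq-faithful}).

Let $E\supseteq E^d$ and let $K$ be a finite $E$-class. Put $x=\max K$,
$t=\tau(x)$ and $j=\hat d(t)$. The set $K\setminus[x]_{E^d}$ is a union of
$E^d$-classes below $x$, so by (\ref{eq-tail}) its $\lambda_d$-weight is
at most $c_d\theta_0(t)/t$. The $\lambda_d$-weight of $[x]_{E^d}$ is less
than $\theta_{j+1}(t)$ if $j<100$, and it is always at most
$2c_d\theta_{100}(t)$. So almost all finite $E$-classes satisfy
\begin{equation}\label{eq-level}
\lambda_d(K)\leq2\theta_{j+1}(t),\qquad\text{and}\qquad
\lambda_d(K)\geq\theta_j(t)\ \text{ if }j>0.
\end{equation}

For (a), let $E\supseteq E^d\cup E^e$ and a constant $c$ witness
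$d\leq e$. If $t\in\tau(M(E))$ is large and $\hat d(t)\geq\hat e(t)+2$,
then (\ref{eq-level}) gives
$\theta_{\hat e(t)+2}(t)\leq2c\,\theta_{\hat e(t)+1}(t)$. This fails for
all large $t$.

For (b), choose $E\in\Eq(A)$ with $E\supseteq E^d\cup E^e$ such that
$\hat d+2\leq\hat e$ on almost all of $\tau(M(E))$. By (\ref{eq-level}),
almost all finite classes satisfy
$\lambda_e(K)\geq\lambda_d(K)+\tau(\max K)$. Infinite classes satisfy
$\lambda_e(K)=\infty$. Thus only finitely many classes have
$\lambda_d(K)>\lambda_e(K)$, and their total deficit is finite. Each of
$A$ and $\overline A$ includes an infinite class or infinitely many finite
classes. So each includes a class whose $\lambda_e$-weight is infinite or
whose surplus exceeds that deficit. Merge the deficient classes on each
side with such a class. Then Proposition~\ref{prop-count}(a) gives
$d\leq e$, and the claim is proved.

\medskip
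\noindent
Call $d\in\mathcal J$ \emph{inner} if $[3]\leq d\leq[97]$; then
$2\leq\hat d\leq98$ a.e. For inner degrees, write
$d_1\wedge\ldots\wedge d_m\preceq e_1\vee\ldots\vee e_n$ if every common
lower bound of the $d_i$ in $\mathcal J$ is below every common upper bound
of the $e_j$ in $\mathcal J$. This is definable, whether or not the meet
and the join exist. With $u=\min_i\hat d_i$ and $v=\max_j\hat e_j$,
\begin{equation}\label{eq-test}
u+4\leq v\text{ a.e.}\quad\Longrightarrow\quad
\bigwedge_id_i\preceq\bigvee_je_j\quad\Longrightarrow\quad
u\leq v+5\text{ a.e.}
\end{equation}
Indeed, a lower bound has profile at most $u+1$ a.e.\ and an upper bound
has profile at least $v-1$ a.e., which gives the first implication. For
the second, use the lower bound $[\max(u-2,0)]$ and the upper bound
$[\min(v+2,100)]$.

Put $\|d\|=\{t:\hat d(t)\geq50\}$, which is r.e. Call an inner degree $d$
\emph{sharp} if a.e.\ $t$ satisfies $\hat d(t)\leq25$ or
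$\hat d(t)\geq75$. For every r.e.\ set $C$, the degree
$d_C=[10+80\chi_C]$ is sharp and $\|d_C\|=C$ a.e.

For $Y\in\{\N,X\}$, let $\mathcal S_Y$ be the definable set of inner $d$
for which there is an inner $d'$ with
\[
d,d'\leq[20+80\chi_Y],\qquad d\wedge d'\preceq[20],\qquad
[5+75\chi_Y]\preceq d\vee d'.
\]
For such a pair, both profiles are at most $21$ a.e.\ outside $Y$, while
a.e.\ on $Y$ one is at most $25$ and the other at least $75$. So $d$ is
sharp, and $\|d\|$ equals a split of $Y$ a.e.\ by Remark~\ref{rem-split}.
Conversely, if $S$ is a split of $Y$, then $d_S\in\mathcal S_Y$ with
$d'=d_{Y\setminus S}$. Take $\mathcal R=\mathcal S_{\N}$ and
$\mathcal S=\mathcal S_X$.

For $a,b,c\in\mathcal R\cup\mathcal S$, inner $d$ and $k\in\{45,55\}$, let
$\Phi_k(a,b,c,d)$ be the relation
\[
a\wedge b\wedge[k]\preceq c\vee d\vee[30].
\]
The minimum of the profiles on the left is a.e.\ equal to $k$ on
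$\|a\|\cap\|b\|$ and at most $25$ elsewhere. So, by (\ref{eq-test}),
$\Phi_{55}$ implies the inclusion in (\ref{eq-incl}), and this inclusion
implies $\Phi_{45}$. Furthermore, $\Phi_{45}$ implies
$\max(\hat c,\hat d)\geq40$ a.e.\ on $\|a\|\cap\|b\|$. If $d$ is sharp,
this maximum is then at least $75$, and $\Phi_{55}$ follows.

Let $\mathcal C$ be the definable set of inner $d$ such that
$\Phi_{45}(a,b,c,d)$ implies $\Phi_{55}(a,b,c,d)$ for all
$a,b,c\in\mathcal R\cup\mathcal S$. It contains all sharp degrees, and
hence $\mathcal R$, $\mathcal S$ and every $d_C$. For $d\in\mathcal C$,
the relation (\ref{eq-incl}) is defined by $\Phi_{55}$. Thus the frame is
coded and Proposition~\ref{prop-frame} applies.
\end{proof}

\begin{corollary}\label{cor-undec}
Let $r\in\{1,\bfo,\fo\}$. The theory of the $r$-degrees inside a many-one
degree is decidable if and only if that degree is recursive or
irreducible. For $r\in\{1,\bfo\}$ the same holds inside a finite-one
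degree.
\end{corollary}

\noindent
One direction is Theorem~\ref{thm-undec}. For the other, an irreducible
degree gives a one-element order. A recursive degree gives a finite order,
a copy of $(\N,<)$, or two incomparable copies of $(\N,<)$ below a
greatest element \cite{RSZ2026}. All of these have decidable theories.

\section{Conclusion}

\noindent
The results apply to every nonrecursive and nonirreducible many-one degree
and can be summarised as follows.

\medskip
\noindent
{\bf (a) Partial orders.}
The implications from one-one to bounded finite-one to finite-one
reducibility are the only restrictions on the countable configurations
inside such a degree (Theorem~\ref{thm-main}). In particular, Odifreddi's
question has a positive answer also for finite-one degrees.

\medskip
\noindent
{\bf (b) Lattices.}
For finite-one and for bounded finite-one degrees, the countable lattices
which occur in all these many-one degrees are exactly the distributive
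ones (Corollary~\ref{cor-lattice}).

\medskip
\noindent
{\bf (c) Theories.}
As all finite partial orders embed, the structures in
Theorem~\ref{thm-undec} share one decidable existential theory. Their full
theories are always undecidable.

\medskip
\noindent
{\bf Open Questions.}
The present work does not settle the following.
\begin{enumerate}
\item Which countable lattices embed into the one-one degrees of every
nonrecursive and nonirreducible many-one degree? By
Theorem~\ref{thm-example} they must be distributive, but
Claim~\ref{cl-profile} is too coarse to produce joins and meets.
\item Is true first-order arithmetic reducible to each of the theories in
Theorem~\ref{thm-undec}?
\item At which quantifier level do these theories become undecidable?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ba2021}
I.~I. Batyrshin. On 1-degrees inside m-degrees.
\emph{Lobachevskii Journal of Mathematics}, 42(12):2740--2743, 2021.

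\bibitem{Ci2026a}
P.~Cintioli. $m$-Rigidity and finite-one degrees inside typical many-one
degrees. arXiv:2603.02600, 2026.

\bibitem{Ci2026b}
P.~Cintioli. A computably enumerable many-one degree with no least
finite-one degree. arXiv:2604.10879, 2026.

\bibitem{Ci2026c}
P.~Cintioli. A strengthened form of D\"egtev's argument and $D$-maximal
many-one degrees. arXiv:2604.15949, 2026.

\bibitem{Ci2026d}
P.~Cintioli. Every nonrecursive many-one degree contains either one or
infinitely many finite-one degrees. arXiv:2609.00419, 2026.

\bibitem{Ci2026e}
P.~Cintioli. A bounded finite-one degree whose one-one degrees form
exactly a dense linear order. arXiv:2609.08092, 2026.

\bibitem{De1976}
A.~N. D\"egtev. Partially ordered sets of 1-degrees, contained in
recursively enumerable m-degrees. \emph{Algebra and Logic}, 15:153--164,
1976.

\bibitem{De1976b}
A.~N. D\"egtev. Minimal 1-degrees and truth-table reducibility.
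\emph{Siberian Mathematical Journal}, 17(5):751--757, 1976.

\bibitem{Fr1958}
R.~M. Friedberg. Three theorems on recursive enumeration.
\emph{The Journal of Symbolic Logic}, 23:309--316, 1958.

\bibitem{HN1998}
L.~Harrington and A.~Nies. Coding in the partial order of enumerable sets.
\emph{Advances in Mathematics}, 133:133--162, 1998.

\bibitem{He1984}
E.~Herrmann. The undecidability of the elementary theory of the lattice of
recursively enumerable sets. In \emph{Frege Conference 1984}, pages
66--72. Akademie-Verlag, Berlin, 1984.

\bibitem{Ma1979}
T.~M. Maslova. Bounded m-reducibilities (in Russian).
\emph{Veroyatnostnye Metody i Kibernetika}, Kazan, 1979.

\bibitem{Ni1997}
A.~Nies. Intervals of the lattice of computably enumerable sets and
effective Boolean algebras. \emph{Bulletin of the London Mathematical
Society}, 29:683--692, 1997.

\bibitem{Ni2013}
A.~Nies. \emph{Coding Methods in Computability Theory and Complexity
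Theory}. Habilitation thesis; arXiv:1308.6399.

\bibitem{Od1981}
P.~Odifreddi. Strong reducibilities. \emph{Bulletin of the American
Mathematical Society}, 4:37--86, 1981.

\bibitem{Od1989}
P.~Odifreddi. \emph{Classical Recursion Theory}. North-Holland, 1989.

\bibitem{Po1944}
E.~L. Post. Recursively enumerable sets of positive integers and their
decision problems. \emph{Bulletin of the American Mathematical Society},
50:284--316, 1944.

\bibitem{RSZ2026}
L.~Richter, F.~Stephan and X.~Zhang. Chains and antichains inside many-one
degrees and variants. arXiv:2607.06218, 2026.

\bibitem{So1987}
R.~I. Soare. \emph{Recursively Enumerable Sets and Degrees}. Springer,
1987.

\bibitem{Yo1966}
P.~R. Young. Linear orderings under one-one reducibility.
\emph{The Journal of Symbolic Logic}, 31(1):70--85, 1966.

\end{thebibliography}

\end{document}
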